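\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title[Degrees of iterated preimages under unicritical polynomials]{The degrees of iterated preimages under unicritical polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_{d,c}(x)=x^d+c$. Sano proved that, for non-trivial $c\in\Q$, the origin has no rational second preimage if $d\geq3$ and no rational fourth preimage if $d=2$. We pass from irrationality at one level to the exact degree at every level. Let $d\geq5$, let $L$ be any number field, and let $a\in L$ be any base point, five values being excluded when $d=6$. We prove that, for all but finitely many $c\in L$ and all $N$, every $N$-th preimage of $a$ has degree $d^{N-1}$ over the field generated by the first preimage below it. The result is unconditional, and the range of $(d,a)$ is optimal. We also give a version for $d\leq4$ with restricted denominators, and a strengthening of Sano's theorem for $d\geq 3$ with no further exceptional parameters. The main tools are a trace map to a fixed Jacobian and Faltings' theorem on subvarieties of abelian varieties.
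\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a number field and $d\geq2$ an integer. For $c\in L$, put $f_{d,c}(x)=x^d+c$. An \emph{$N$-th preimage} of a point $a\in L$ is a root in $\Lb$ of $f_{d,c}^{\circ N}(x)-a$, where $N\geq1$. We write $\kappa(d,a,L)$ and $\overline\kappa(d,a,L)$ for the supremum and the limit superior, as $c$ runs over $L$, of the number of iterated preimages of $a$ lying in $L$. The finiteness of $\kappa(2,a,L)$ was proved in \cite{FHIJMTZ09}. For the origin over $\Q$, Sano obtained the following result, whose first part had been proved conditionally in \cite{FHS11}.

\begin{thm}[Sano \cite{San25}]\label{thm:Sano}
Let $c\in\Q\setminus\{0\}$, with $c\neq-1$ if $d$ is even.
\begin{enumerate}
\item If $d=2$, every fourth preimage of $0$ is irrational.
\item If $d\geq3$, every second preimage of $0$ is irrational.
\end{enumerate}
\end{thm}

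This says that certain preimages have degree at least $2$. We ask for the degrees of all preimages. For fixed $d$, $a$ and $L$, call $c\in L$ \emph{$m$-stable} if
\[
 [L(z):L(f_{d,c}(z))]=d\qquad\text{for every $N>m$ and every $N$-th preimage $z$ of $a$.}
\]
Then, for $N\geq m$, every $N$-th preimage has degree at least $d^{N-m}$ over $L$, and $f_{d,c}^{\circ N}-a$ has as many irreducible factors as $f_{d,c}^{\circ m}-a$.

Gonality estimates control the preimages of degree at most a given $B$ \cite{FHIJMTZ09,JX26}, but the exceptional parameters depend on $B$. Likewise, Faltings' theorem controls new factorizations at a given level \cite{CCFHJO12}, but the exceptional parameters depend on the level. Bounding the number of factors at all levels is the eventual stability problem of Jones and Levy \cite{JL17}. For $a=0$, such a bound is known when $c\ne0$ has positive valuation at some prime, and it depends on that valuation \cite{HJM15}. When $f_{d,c}$ is irreducible over $\Q$, one can use generalized Fermat equations \cite{DF02,LSS22}. For large $d$, Doyle and Hindes \cite{DH25} treat integral parameters, and Hindes \cite{Hin25} bounds the number of factors for many $c$ and $d$ under the $abc$ conjecture.

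Our main theorem gives one finite exceptional set for all levels, and assumes no conjecture.

\begin{thm}\label{thm:main}
Let $L$ be a number field.
\begin{enumerate}
\item\label{item:large} Let $d\geq5$ and $a\in L$. If $d=6$, assume that $6^6a^5\neq-5^5$. Then all but finitely many $c\in L$ are $1$-stable.
\item\label{item:small} Let $d\in\{2,3,4\}$, $a=0$ and $s\geq0$. Put $m=3$ if $d=2$, and $m=2$ otherwise. Among the $c\in L$ that are non-integral at no more than $s$ primes, all but finitely many are $m$-stable.
\item\label{item:Q} Let $d\geq3$, and let $c\in\Q$ be as in Theorem~\ref{thm:Sano}. Then the degree over $\Q$ of every second preimage of $0$ is even or divisible by $d$.
\end{enumerate}
\end{thm}

Part \eqref{item:large} is the principal result. For every pair $(d,a)$ that it omits, its conclusion is false over some number field (Proposition~\ref{prop:sharp}). Part \eqref{item:Q} contains Theorem~\ref{thm:Sano}(2), and extends it to preimages in any number field whose degree is odd and not divisible by $d$. From part \eqref{item:large} we obtain the following counts.

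\begin{cor}\label{cor:count}
Let $d$, $a$ and $L$ be as in Theorem~\ref{thm:main}\eqref{item:large}. There is a finite set $E\subset L$ such that the following hold for all $c\in L\setminus E$.
\begin{enumerate}
\item For every $N\geq1$, each $N$-th preimage of $a$ has degree at least $d^{N-1}$ over $L$, and $f_{d,c}^{\circ N}-a$ has at most $d$ irreducible factors over $L$.
\item For every $B\geq1$, the number of iterated preimages of $a$ of degree at most $B$ over $L$ is at most
\[
 d+d^2+\dots+d^{\lfloor\log_dB\rfloor+1}.
\]
Equality holds if $\mu_d\subset L$ and $a-c$ is a $d$-th power in $L$.
\end{enumerate}
Moreover, $\overline\kappa(d,a,L)=\#\mu_d(L)$.
\end{cor}

The strategy is as follows. The curves that parametrize a drop of degree at level $N$ do not form a tower as $N$ varies, so the main task is to bound $N$. A first drop at a high level forces $x-z$ to be a perfect power in $L(z)$, where $z$ is a preimage of bounded level and $x$ is a point of very large height in the forward orbit of $0$. The next theorem rules this out. Here $h$ is the absolute logarithmic height.

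\begin{thm}\label{thm:height}
Assume that $\mu_d\subset L$, and let $e,k\geq1$. There is a constant $M=M(L,d,e,k)$ with the following property. Let $c,x\in L$, $z\in\Lb$ and $z_0=f_{d,c}^{\circ k}(z)$ satisfy
\[
 [L(z_0):L]=e,\qquad [L(z):L(z_0)]=d^k,
\]
and let $x-z$ be a $p$-th power in $L(z)$ for some prime $p\mid d$. Suppose that
\begin{enumerate}
\item[(A)] $d\geq5$ and $k\geq e+3$, or
\item[(B)] $|x|_v>1$ for fewer than $k$ places $v$ of $L$.
\end{enumerate}
Then $h(x)\leq M(1+h(c)+h(z_0))$.
\end{thm}

In case (A), each of the $k$ levels gives an algebraic point on one fixed curve $C$, branched over roots of unity. The traces of these points lie in $\mathrm{Jac}(C)(L)$. They depend on fewer than $k$ parameters, so Faltings' theorem applies to a proper subvariety of $\mathrm{Jac}(C)^k$. In case (B), we use Runge's method instead.

\begin{rem}
The closest idea that we know is in Zhang's proof of uniform boundedness for periodic points of $f_{d,c}$ \cite{Zha26}. There, ratios of rational periodic points are placed on finitely many Fermat curves that do not depend on $c$. Our points are defined over fields that vary with $c$, which is why we take traces and use several levels. The norm criterion in Lemma~\ref{lem:norm} is standard; compare \cite{DF02,HJM15}. The proof of Theorem~\ref{thm:main}\eqref{item:Q} applies Sano's Diophantine reduction after taking a norm.
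\end{rem}

\begin{rem}
Exceptional parameters do occur, for instance $c=a-a^d$. The example $(d,a,c)=(6,-1,0)$ of Tucker and Zhu \cite{TZ26} shows that the number of factors can be unbounded even when $a$ is not periodic. Our proof is ineffective, and we do not determine the exceptional set for $(L,a)=(\Q,0)$. We have also not removed the restriction on denominators when $d\leq4$. In particular, Theorem~\ref{thm:main}\eqref{item:small} complements Theorem~\ref{thm:Sano}(1) but does not contain it.
\end{rem}

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:height} proves Theorem~\ref{thm:height}. The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:large}, \ref{sec:small} and \ref{sec:Q}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry}

We use two theorems of Faltings.

\begin{thm}[{\cite{Fal83,Fal94}}]\label{thm:Faltings}
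Let $L$ be a number field.
\begin{enumerate}
\item A geometrically irreducible curve over $L$ of geometric genus at least $2$ has finitely many $L$-rational points.
\item Let $A$ be an abelian variety over $L$, and let $X\subset A_{\Lb}$ be an irreducible closed subvariety. If $X\cap A(L)$ is Zariski dense in $X$, then $X$ is a translate of an abelian subvariety.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:genus}
Let $p$ be a prime, and let $\varphi$ be a rational function with at least $r$ simple zeros on a smooth projective irreducible curve over $\Lb$. If $r\geq5$, or if $r\geq3$ and $p\geq5$, then the cover $y^p=\varphi$ is irreducible of genus at least $2$.
\end{lem}

\begin{proof}
The cover is totally ramified at each simple zero. Its genus $g$ therefore satisfies $2g-2\geq-2p+r(p-1)>0$.
\end{proof}

A sequence in an irreducible variety $\Sigma$ is \emph{generic} if each proper closed subset of $\Sigma$ contains only finitely many terms. Every infinite sequence in an algebraic set has a subsequence that is generic in some irreducible closed subset. Indeed, one takes a minimal closed subset containing infinitely many terms.

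\subsection{Arithmetic}

From now on, we write $f=f_{d,c}$ and $\gamma_n=\gamma_n(c)=f^{\circ n}(0)$. For $n\geq1$, the polynomial $\gamma_n\in\Z[c]$ is monic of degree $d^{n-1}$. A \emph{backward orbit} is a sequence $z_0,z_1,\dots$ in $\Lb$ with $f(z_j)=z_{j-1}$. We put $K_j=L(z_j)$, so that $K_{j-1}\subset K_j$. We say that \emph{step $j$ is full} if $[K_j:K_{j-1}]=d$.

We recall Capelli's theorem \cite[VI, Theorem 9.1]{Lan02}. If $X^d-u$ is reducible over a field $K$, then $u$ is a $p$-th power in $K$ for some prime $p\mid d$, or else $4\mid d$ and $u\in-4K^4$.

\begin{lem}\label{lem:norm}
Assume that $\mu_d\subset L$. Let $j\leq n$, and suppose that steps $j+1,\dots,n$ are full and step $n+1$ is not. Then there is a prime $p\mid d$ such that $z_n-c$ is a $p$-th power in $K_n$, and
\[
 \Nm_{K_n/K_j}(z_n-c)=(-1)^{d^{n-j}}(\gamma_{n-j+1}-z_j).
\]
If $j<n$, then $\gamma_{n-j+1}-z_j$ is a $p$-th power in $K_j$.
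\end{lem}

\begin{proof}
The polynomial $X^d-(z_n-c)$ is reducible over $K_n$, and $-4$ is a square in $L$ if $4\mid d$. So Capelli's theorem gives $p$. The minimal polynomial of $z_n$ over $K_j$ is $f^{\circ(n-j)}(X)-z_j$. Evaluating it at $c=\gamma_1$ gives the norm. If $j<n$, then $p\mid d^{n-j}$, so the sign is a $p$-th power.
\end{proof}

\begin{lem}\label{lem:heights}
The following estimates hold.
\begin{enumerate}
\item $h(\gamma_n)\geq d^{n-1}(h(c)-\log2)$ for $n\geq1$.
\item $h(z_j)\leq h(z_0)+h(c)+\log2$ along any backward orbit.
\item Fix $R\in\Lb[T_1,\dots,T_r,X]$. If $t\in\Lb^{\,r}$, the polynomial $R(t,X)$ is non-zero, and $R(t,x)=0$, then $h(x)\ll_R1+\sum_ih(t_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a finite place with $|c|_v>1$, we have $|\gamma_n|_v=|c|_v^{d^{n-1}}$. At an infinite place with $|c|_v\geq2$, the inequality $|\gamma_n|_v\geq|c|_v$ implies $|\gamma_{n+1}|_v\geq|\gamma_n|_v^d/2$. Induction then gives $|\gamma_n|_v\geq2(|c|_v/2)^{d^{n-1}}$. Now sum over all places.

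(2) This follows by induction from $d\,h(z_j)\leq h(z_{j-1})+h(c)+\log2$.

(3) The height of a root of a non-zero polynomial exceeds the height of its coefficient vector by at most $\log2$.
\end{proof}

\section{Proof of the height bound}\label{sec:height}

Suppose that Theorem~\ref{thm:height} is false. Then there is a sequence of triples $(c,x,z)$ satisfying its hypotheses such that
\begin{equation}\label{eq:contrary}
 h(x)/H\longrightarrow\infty,\qquad\text{where } H=1+h(c)+h(z_0).
\end{equation}
We may assume that the prime $p$ and the case, (A) or (B), are the same for all terms. Implied constants in this section do not depend on the term.

\subsection{A parameter space for the conjugates}

Fix a primitive $d$-th root of unity $\zeta$. For $0\leq j\leq k$, put
\[
 T_j=\{1,\dots,e\}\times(\Z/d\Z)^j,
\]
and call the elements of $\Lambda=T_k$ \emph{leaves}. For $w\in T_j$ with $j\geq1$, let $w^-\in T_{j-1}$ be obtained by deleting the last entry, and let $w+i\in T_j$ be obtained by adding $i$ to the last entry. We write $\lambda\geq w$ if $w$ is an initial segment of the leaf $\lambda$.

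Let $V$ be the algebraic set over $\Lb$ with coordinates $c$, $x$, $u_w$ ($w\in T_0\cup\dots\cup T_k$) and $\beta_\lambda$ ($\lambda\in\Lambda$), defined by
\begin{align*}
 &u_w^d+c=u_{w^-},\qquad u_{w+1}=\zeta u_w\neq0 &&(w\notin T_0),\\
 &\beta_\lambda^p=x-u_\lambda\neq0,\qquad u_\lambda\neq u_{\lambda'} &&(\lambda,\lambda'\in\Lambda,\ \lambda\neq\lambda').
\end{align*}
The projection to the coordinates $c$, $x$, $(u_w)_{w\in T_0}$ has finite fibers. Hence $\dim V\leq e+2$.

By a \emph{vertical curve} we mean a non-empty fiber $F$ of the projection from $V$ to the coordinates $c$ and $(u_w)_w$. On such a fiber the $u_\lambda$ are distinct constants, so the functions $x-u_\lambda$ are independent modulo $p$-th powers in $\Lb(x)$. Thus $F$ is a smooth irreducible curve. It is a Galois cover of an open subset of the $x$-line, with group $\mu_p^\Lambda$ acting by $\beta_\lambda\mapsto\omega_\lambda\beta_\lambda$.

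Each triple $(c,x,z)$ gives a point of $V$ as follows. Put $z_j=f^{\circ(k-j)}(z)$, so that steps $1,\dots,k$ are full. Choose $\alpha\in K_k$ with $\alpha^p=x-z$. For $j\geq1$, let $\sigma_j$ be the automorphism of $K_j/K_{j-1}$ with $\sigma_j(z_j)=\zeta z_j$. Label the $L$-embeddings $K_j\to\Lb$ as $\tau_w$, $w\in T_j$, so that $\tau_w$ extends $\tau_{w^-}$ and $\tau_{w+1}=\tau_w\sigma_j$. Then set
\[
 u_w=\tau_w(z_j),\qquad\beta_\lambda=\tau_\lambda(\alpha).
\]
The open conditions hold because $z$ generates $K_k$ and $z_j\notin K_{j-1}$. By Lemma~\ref{lem:heights}(2), we have $h(u_w)=O(H)$.

After passing to a subsequence, these points form a generic sequence in an irreducible closed subset $\Sigma\subset V$.

\begin{lem}\label{lem:vertical}
Let $W$ be a regular function on $V$ whose values along the sequence have height $O(H)$. Then $\Sigma$ contains a vertical curve on which $W$ is constant.
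\end{lem}

\begin{proof}
Let $\phi=(c,(u_w)_w,W)$. Suppose that $x\in\Lb(\Sigma)$ is algebraic over $\Lb(\phi)$. Then $R(\phi,x)=0$ on $\Sigma$ for some polynomial $R$ whose leading coefficient in $x$ does not vanish identically on $\Sigma$. This coefficient is non-zero at all but finitely many terms. Lemma~\ref{lem:heights}(3) gives $h(x)=O(H)$, contrary to \eqref{eq:contrary}.

Hence $\phi(\Sigma)$ has smaller dimension than $\Sigma$, and $\phi|_\Sigma$ has a fiber of positive dimension. That fiber is a closed subset of a vertical curve, so it is the whole curve.
\end{proof}

\subsection{Reduction to a fixed Jacobian}

\begin{proof}[Proof of Theorem~\ref{thm:height} in case \textup{(A)}]
Put
\[
 (m_0,\dots,m_{r-1})=\begin{cases}(1,1,1,1)&\text{if }p=2,\\(1,1,p-2)&\text{if $p$ is odd},\end{cases}
 \qquad q=\frac1p\sum_im_i\in\Z.
\]
Since $d\geq5$, we have $r<d$. Let $C$ be the smooth projective model over $L$ of
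\[
 y^p=\prod_{i=0}^{r-1}(t-\zeta^i)^{m_i}.
\]
Its genus is $1$ if $p=2$, and $(p-1)/2$ otherwise. Let $J$ be its Jacobian, and let $\iota\colon C\to J$ be the embedding based at the rational point above $t=1$.

Choose a non-zero regular differential $\eta$ on $C$ that is an eigenvector for $\mu_p$, say that $y\mapsto\omega y$ multiplies $\eta$ by $\omega^\ell$. We have $p\nmid\ell$, because $C/\mu_p$ has genus $0$. Write $\eta=\iota^*\widetilde\eta$ with $\widetilde\eta$ an invariant differential on $J$.

For $w\in T_j$ with $j\geq1$, put $\beta_w=\prod_{\lambda\geq w}\beta_\lambda$. The $u_\lambda$ with $\lambda\geq w$ are the $d^{k-j}$ roots of $f^{\circ(k-j)}(X)-u_w$. Hence $\beta_w^p=f^{\circ(k-j)}(x)-u_w$. Since $u_{w+i}=\zeta^iu_w$, the formula
\[
 P_w=\left(\frac{f^{\circ(k-j)}(x)}{u_w},\ \frac1{u_w^q}\prod_{i=0}^{r-1}\beta_{w+i}^{m_i}\right)
\]
defines a morphism from $V$ to the part of $C$ where $y\neq0,\infty$. Define
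\[
 \Phi=(\Phi_1,\dots,\Phi_k)\colon V\longrightarrow J^k,\qquad\Phi_j=\sum_{w\in T_j}\iota\circ P_w.
\]

We first check that $\Phi$ sends each term of our sequence into $J(L)^k$. Put $\alpha_j=\Nm_{K_k/K_j}(\alpha)$. At the given term, $\beta_{w+i}=\tau_w(\sigma_j^i\alpha_j)$ for $w\in T_j$. Thus $P_w=\tau_w(Q_j)$, where
\[
 Q_j=\left(\frac{f^{\circ(k-j)}(x)}{z_j},\ \frac1{z_j^q}\prod_{i=0}^{r-1}(\sigma_j^i\alpha_j)^{m_i}\right)\in C(K_j).
\]
So the value of $\Phi_j$ is the trace of $\iota(Q_j)$ from $K_j$ to $L$, which lies in $J(L)$.

Let $X$ be the Zariski closure of $\Phi(\Sigma)$. It is irreducible and its $L$-rational points are dense. By Theorem~\ref{thm:Faltings}(2), it is a translate of an abelian subvariety. The invariant differentials of $J^k$ therefore restrict on $X$ to a space of dimension $\dim X\leq e+2<k$. Hence there are $b_1,\dots,b_k\in\Lb$, not all zero, such that $\sum_jb_j\,\mathrm{pr}_j^*\widetilde\eta$ vanishes on $X$.

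By Lemma~\ref{lem:vertical} with $W=1$, the variety $\Sigma$ contains a vertical curve $F$. The pullback of an invariant differential is additive in the morphism, so
\begin{equation}\label{eq:relation}
 \sum_{j=1}^kb_j\sum_{w\in T_j}P_w^*\eta=0\qquad\text{on }F.
\end{equation}

Each $P_w$ is non-constant on $F$, so $P_w^*\eta\neq0$ there. Moreover, $P_w^*\eta$ is an eigenvector for $\mu_p^\Lambda$ with character
\[
 (\omega_\lambda)_\lambda\longmapsto\prod_{i=0}^{r-1}\ \prod_{\lambda\geq w+i}\omega_\lambda^{\ell m_i}.
\]
As $p\nmid\ell m_i$, this character depends on exactly those leaves that lie above one of $w,w+1,\dots,w+r-1$. Their longest common initial segment is $w^-$. Their next entries form a block of $r<d$ consecutive residues modulo $d$, and the first element of this block determines $w$. Thus distinct $w\in T_1\cup\dots\cup T_k$ give distinct characters. The differentials $P_w^*\eta$ are therefore linearly independent on $F$, which contradicts \eqref{eq:relation}.
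\end{proof}

\subsection{Points with few poles}

\begin{proof}[Proof of Theorem~\ref{thm:height} in case \textup{(B)}]
For $1\leq j\leq k$, let $D_j$ be the set of ordered pairs of leaves whose initial segments agree in $T_{j-1}$ and differ in $T_j$. Put
\[
 W_j=\prod_{(\lambda,\lambda')\in D_j}(\beta_\lambda-\beta_{\lambda'}),\qquad
 \nu_j(\omega)=\sum_{(\lambda,\lambda')\in D_j}\Bigl(\frac1p-\mathbf 1_{\omega_\lambda=\omega_{\lambda'}}\Bigr)\quad(\omega\in\mu_p^\Lambda).
\]
The identity
\begin{equation}\label{eq:factor}
 \prod_{\xi\in\mu_p}(\beta_\lambda-\xi\beta_{\lambda'})=u_{\lambda'}-u_\lambda
\end{equation}
shows that $W_j$ has no zeros on $V$. At each term of the sequence its value lies in $L^\times$, because $\mathrm{Gal}(\Lb/L)$ permutes the embeddings $\tau_\lambda$ and preserves $D_j$.

Fix a term. For each place $v$ of $L$, normalize $|\cdot|_v$ to extend a standard absolute value of $\Q$, and extend it to $\Lb$. Let $\theta_v=1$ if $v\mid p\infty$, and $\theta_v=0$ otherwise. Put
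\[
 \varepsilon_v=\theta_v+\sum_\lambda\log^+|u_\lambda|_v+\sum_{\lambda\neq\lambda'}\bigl|\log|u_\lambda-u_{\lambda'}|_v\bigr|.
\]
The $u_\lambda$ form a full set of conjugates over $L$, so $\sum_v[L_v:\Q_v]\,\varepsilon_v=O(H)$. We claim that for each $v$ there is $\omega^v\in\mu_p^\Lambda$ with
\begin{equation}\label{eq:local}
 \log|W_j|_v=\nu_j(\omega^v)\log^+|x|_v+O(\varepsilon_v)\qquad(1\leq j\leq k),
\end{equation}
where the implied constant is independent of $v$.

Put $\rho=\frac1p\log^+|x|_v$. The logarithm of the absolute value of each factor in \eqref{eq:factor} is at most $\rho+O(\varepsilon_v)$, and hence at least $-(p-1)\rho-O(\varepsilon_v)$. Fix a large constant $M_0$ depending only on $p$. If $\rho\leq M_0\varepsilon_v$, then \eqref{eq:local} holds for any $\omega^v$. Otherwise, fix a $p$-th root of $x$. From $(\beta_\lambda/x^{1/p})^p-1=-u_\lambda/x$, we find $\omega_\lambda\in\mu_p$ with
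\[
 |\beta_\lambda/x^{1/p}-\omega_\lambda|_v<\exp(-(M_0-1)\theta_v).
\]
Hence the $p-1$ factors in \eqref{eq:factor} with $\xi\omega_{\lambda'}\neq\omega_\lambda$ have logarithmic size $\rho+O(\varepsilon_v)$. The remaining one then has logarithmic size $-(p-1)\rho+O(\varepsilon_v)$. Taking $\xi=1$ proves \eqref{eq:local} with $\omega^v=(\omega_\lambda)_\lambda$.

Fewer than $k$ places satisfy $|x|_v>1$. So there is a non-zero vector $(n_j)\in\Z^k$ with $\sum_jn_j\nu_j(\omega^v)=0$ at all of them. As $\mu_p^\Lambda$ is finite, we may pass to a subsequence on which this vector is constant. By \eqref{eq:local}, the function $W=\prod_jW_j^{n_j}$ has height $O(H)$ along the subsequence. By Lemma~\ref{lem:vertical}, it is constant on some vertical curve $F$.

For every $\omega\in\mu_p^\Lambda$, the curve $F$ has a branch at $x=\infty$ given by $\beta_\lambda=\omega_\lambda x^{1/p}(1-u_\lambda/x)^{1/p}$. On this branch, the leading exponent of $x$ in $W$ is $\sum_jn_j\nu_j(\omega)$. So $\sum_jn_j\nu_j$ is the zero function on $\mu_p^\Lambda$. On the other hand,
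\[
 \frac1p-\mathbf 1_{\omega_\lambda=\omega_{\lambda'}}=-\frac1p\sum_{i=1}^{p-1}(\omega_\lambda/\omega_{\lambda'})^i.
\]
For $(\lambda,\lambda')\in D_j$, the character $\omega\mapsto\omega_\lambda/\omega_{\lambda'}$ thus occurs in that function with coefficient $-2n_j/p$. Each $D_j$ is non-empty, so all $n_j$ vanish, a contradiction.
\end{proof}

\section{Proof of main results for $d\geq5$}\label{sec:large}

The degree $[L(z):L(f(z))]$ is at most $d$, and it can only decrease when $L$ is enlarged. In proving parts \eqref{item:large} and \eqref{item:small} of Theorem~\ref{thm:main}, we may therefore replace $L$ by $L(\mu_d)$, and $s$ by $[L(\mu_d):L]\,s$.

\subsection{A fixed level}

\begin{prop}\label{prop:level}
Let $d$ and $a$ be as in Theorem~\ref{thm:main}\eqref{item:large}, assume that $\mu_d\subset L$, and fix $n\geq1$. Only finitely many $c\in L$ admit a backward orbit of $z_0=a$ in which steps $2,\dots,n$ are full and step $n+1$ is not.
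\end{prop}

\begin{proof}
By Kummer theory, the minimal polynomial of $z_1$ over $L$ is $X^e-u$ with $e\mid d$ and $u\in L$. Then $c=a-u^{d/e}$. Apply Lemma~\ref{lem:norm} with $j=1$, and take the norm to $L$. We obtain a prime $p\mid d$ and $y\in L$ with
\begin{equation}\label{eq:curve}
 \pm y^p=G(u),\qquad G(U)=\gamma_n(a-U^{d/e})^e-U.
\end{equation}
There are finitely many choices of $e$, $p$ and the sign. By Theorem~\ref{thm:Faltings}(1), it suffices to show that each curve \eqref{eq:curve} is geometrically irreducible of genus at least $2$.

Consider the polynomial $P(c)=\gamma_n(c)^d+c-a$ of degree $d^n$. We have
\[
 \gamma_nP'-d\gamma_n'P=\gamma_n-d(c-a)\gamma_n'.
\]
The right side has degree $d^{n-1}$, with leading coefficient $1-d^n$. So $\gcd(P,P')$ has degree at most $d^{n-1}$, and $P$ has at least $(d-2)d^{n-1}$ simple roots.

Let $c_0$ be a simple root of $P$, and put $u_0=\gamma_n(c_0)^e$. Then $c_0=a-u_0^{d/e}$. Hence $G(u_0)=0$, and distinct $c_0$ give distinct $u_0$. If $u_0\neq0$, then $u_0$ is a simple root of $P(a-U^{d/e})$, which is a multiple of $G(U)$. If $u_0=0$, then $\gamma_n(a)=0$, and so $G(U)\equiv-U\pmod{U^d}$. In both cases $u_0$ is a simple root of $G$.

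Thus $G$ has at least five simple roots if $n\geq2$ or $d\geq7$. If $(n,d)=(1,5)$, it has at least three, and $p=5$. If $(n,d)=(1,6)$, then $P=c^6+c-a$. A multiple root of this polynomial must satisfy $6c^5=-1$ and $c=6a/5$, so one exists exactly when $6^6a^5=-5^5$. This is excluded, and $G$ has six simple roots. Lemma~\ref{lem:genus} applies in every case.
\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:large}]
Assume that $\mu_d\subset L$. By Northcott's theorem, we may discard the $c$ with $h(c)\leq1$. Suppose that $c$ is not $1$-stable. Then there are a backward orbit of $a$ and an integer $n\geq1$ such that steps $2,\dots,n$ are full and step $n+1$ is not.

Put $k=d+3$, and suppose that $n>k+1$. By Lemma~\ref{lem:norm}, the element $\gamma_{n-k}-z_{k+1}$ is a $p$-th power in $K_{k+1}$ for some $p\mid d$. We have $[K_1:L]\leq d$ and $[K_{k+1}:K_1]=d^k$. So Theorem~\ref{thm:height}(A) applies to $x=\gamma_{n-k}$ and $z=z_{k+1}$. Together with Lemma~\ref{lem:heights}, it gives
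\[
 d^{n-k-1}(h(c)-\log2)\leq h(\gamma_{n-k})\leq M'(1+h(c)),
\]
where $M'$ depends only on $d$, $a$ and $L$. Since $h(c)>1>\log 2$, this bounds $n$ independently of $c$. Proposition~\ref{prop:level} leaves finitely many $c$ for each remaining $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $E$ consist of $a$ and the parameters that are not $1$-stable. Let $c\notin E$, and let $g$ be an irreducible factor of $f-a$. Every root of $g\circ f^{\circ(N-1)}$ has degree $d^{N-1}\deg g$, so this polynomial is irreducible. This proves (1).

An $N$-th preimage of degree at most $B$ has $d^{N-1}\leq B$, which gives the bound in (2). If $\mu_d\subset L$ and $a-c$ is a non-zero $d$-th power, there are $d^N$ distinct $N$-th preimages, all of degree $d^{N-1}$. So the bound is attained.

Finally, for $c\notin E$, only first preimages can lie in $L$. There are at most $\#\mu_d(L)$ of them, with equality whenever $a-c\in(L^\times)^d$.
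\end{proof}

\begin{prop}\label{prop:sharp}
Let $a\in L$. Suppose that $d\leq4$, or that $d=6$ and $6^6a^5=-5^5$. Then, over some finite extension $L'$ of $L$, infinitely many $c\in L'$ are not $1$-stable.
\end{prop}

\begin{proof}
Let $p$ be the least prime factor of $d$. The components of the curve $y^p=z^d+z-a$ have genus at most $1$; when $d=6$, this is because the right side has a multiple root. So the curve has infinitely many points over some finite extension $L'$. For such a point, put $c=a-z^d$. Then $z\in L'$ is a first preimage of $a$, and $f(X)-z=X^d-y^p$ is reducible over $L'$.
\end{proof}

\section{Proof of main results for $d\leq4$}\label{sec:small}

Let $d$, $m$ and $s$ be as in Theorem~\ref{thm:main}\eqref{item:small}, let $p$ be the prime dividing $d$, and assume that $\mu_d\subset L$. Steps $2,\dots,m$ need not be full, so we need a variant of Proposition~\ref{prop:level}.

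\begin{prop}\label{prop:level0}
Fix $n\geq m$. Only finitely many $c\in L$ admit a backward orbit of $0$ in which step $n+1$ is not full.
\end{prop}

\begin{proof}
The polynomial $f^{\circ n}(X)$ is irreducible over the function field $\Lb(c)$, since it is Eisenstein at $c=0$. The monic polynomial $\gamma_{n+1}$ is separable, since $\gamma_{n+1}'\equiv1\pmod p$ (Gleason's argument). Let $S$ be the set of $c_0\in\Lb$ for which $0$ has exact period $n+1$. As $n\geq m$, we have
\[
 \#S\geq d^n-\sum_{j\mid n+1,\ j\leq n}d^{j-1}\geq5.
\]

Suppose that the proposition fails. Let $g$ be the minimal polynomial of $z_n$ over $L$. By Lemma~\ref{lem:norm}, the element $z_n-c$ is a $p$-th power in $K_n$, so $\pm g(c)=y^p$ for some $y\in L$. We may fix the sign and $e=\deg g$. The triples $(c,g,y)$ in which $g$ is a monic divisor of $f^{\circ n}$ of degree $e$ and $\pm g(c)=y^p$ form an algebraic set with finite fibers over the $c$-line. Hence infinitely many of our $L$-rational triples lie on one irreducible curve $Z$, on which $c$ is non-constant. This curve is defined over $L$, and it has genus at most $1$ by Theorem~\ref{thm:Faltings}(1).

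The function field of $Z$ over $\Lb$ is $\mathcal K(y)$, where $\mathcal K$ is generated by $c$ and the coefficients of $g$. We embed $\mathcal K$ in the splitting field $\Omega$ of $f^{\circ n}$ over $\Lb(c)$. Let $c_0\in S$. The critical values $\gamma_1,\dots,\gamma_n$ of $f^{\circ n}$ are non-zero at $c_0$, so $\Omega$ is unramified above $c_0$. Therefore
\[
 \gamma_{n+1}(c)=\prod_{f^{\circ n}(\xi)=0}(c-\xi)
\]
has a simple zero at each place of $\Omega$ above $c_0$. All the factors are integral there, so exactly one of them vanishes, and it does so simply. The Galois group of $\Omega$ is transitive on the roots $\xi$. We can thus choose the place so that the corresponding $\xi$ is a root of $g$. Then $g(c)$ has a simple zero at this place, and hence at the place of $\mathcal K$ below it.

So $g(c)\in\mathcal K$ has at least five simple zeros. By Lemma~\ref{lem:genus}, the genus of $Z$ is at least $2$, a contradiction.
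\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:small}]
Let $c$ be non-integral at no more than $s$ primes and not $m$-stable. As before, we may assume that $h(c)>1$. Choose a backward orbit of $0$ and $n\geq m$ such that steps $m+1,\dots,n$ are full and step $n+1$ is not.

Put $k=s+[L:\Q]+1$, and suppose that $n>m+k$. The element $x=\gamma_{n-m-k+1}$ lies in $\Z[c]$, so $|x|_v>1$ for fewer than $k$ places. By Lemma~\ref{lem:norm}, the element $x-z_{m+k}$ is a $p$-th power in $K_{m+k}$. Also $[K_m:L]\leq d^m$. Theorem~\ref{thm:height}(B) and Lemma~\ref{lem:heights} give
\[
 d^{n-m-k}(h(c)-\log2)\leq M'(1+h(c)),
\]
where $M'$ depends only on $d$, $s$ and $L$. Thus $n$ is bounded, and Proposition~\ref{prop:level0} completes the proof.
\end{proof}

\section{Proof of main results over $\Q$}\label{sec:Q}

We use the same Diophantine input as \cite{San25}.

\begin{thm}\label{thm:DM}
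The following statements are known.
\begin{enumerate}
\item \textup{(\cite{DM97,Poo98})} If $n\geq4$ and $X^n+Y^n=Z^2$ with coprime integers $X,Y,Z$, then $XYZ\in\{0,\pm1\}$.
\item \textup{(Classical; see \cite[Section 4]{San25})} The only affine rational point of $Y^2=X^3-1$ is $(1,0)$. Those of $Y^2=X^3+1$ are $(-1,0)$, $(0,\pm1)$ and $(2,\pm3)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:Q}]
Let $z_2$ be a second preimage of $0$ of odd degree. After conjugating, we may assume that $z_2$ is real. Put $z_1=f(z_2)$, so that $z_1^d=-c\neq0$, and let $e$ be the degree of $z_1$, which is odd. All conjugates of $z_1$ have the same absolute value. Hence $u=z_1^e$ equals the norm of $z_1$ up to sign, and so is rational. The minimal polynomial of $z_1$ is therefore $X^e-u$, and $e\mid d$ because $z_1^{\gcd(e,d)}\in\Q$. Put
\[
 \alpha=(z_2/z_1)^d=1+z_1/u^{d/e}.
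\]
Then $\Nm_{\Q(z_1)/\Q}(\alpha)=1+u^{1-d}$. Write $u=A/B$ with coprime integers $A>0$ and $B\neq0$. We have, in lowest terms,
\begin{equation}\label{eq:fraction}
 1+u^{1-d}=\frac{A^{d-1}+B^{d-1}}{A^{d-1}}.
\end{equation}

Let $d$ be odd. We show that $[\Q(z_2):\Q(z_1)]=d$. If not, Capelli's theorem shows that $\alpha$ is a $p$-th power in $\Q(z_1)$ for some prime $p\mid d$. Thus $1+u^{1-d}=y^p$ with $y\in\Q$. If $p=3$, the point $(y,u^{(1-d)/2})$ contradicts Theorem~\ref{thm:DM}(2). If $p\geq5$, then \eqref{eq:fraction} gives $A^{d-1}=X^p$ and $A^{d-1}+B^{d-1}=Y^p$ with integers $X\geq1$ and $Y\geq2$. The equation
\[
 Y^p+(-X)^p=\bigl(B^{(d-1)/2}\bigr)^2
\]
contradicts Theorem~\ref{thm:DM}(1).

Let $d$ be even. We show that no such $z_2$ exists. The degree $r=[\Q(z_2):\Q(z_1)]$ is odd, and
\[
 (1+u^{1-d})^r=\Nm_{\Q(z_2)/\Q}(z_2/z_1)^d.
\]
So $1+u^{1-d}$ is a square, and it is a fourth power if $d=4$. Also $u\neq-1$, since $c\neq-1$. If $d=4$, Theorem~\ref{thm:DM}(2) forces $1/u=2$, but $9$ is not a fourth power. If $d\geq6$, then \eqref{eq:fraction} gives $A^{d-1}+B^{d-1}=Z^2$ with $ABZ\neq0$. Parity excludes $ABZ=\pm1$, so this contradicts Theorem~\ref{thm:DM}(1).
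\end{proof}

\end{document}
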